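# Asphericity and homology of the fibers of persistent homology on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beers and Leygonie counted the components of the space of functions on a tree with a given generic barcode, and found their homotopy types for at most two bars. We remove both restrictions. For every finite barcode, each component is homotopy equivalent to an explicit nonpositively curved cube complex and has torsion-free homology. For every generic barcode we compute all Betti numbers and the exact homotopy dimension. We also prove that the fibers for filters on a sufficiently fine triangulation have the same homotopy type.

## 1. Introduction

### Setting

Let $X$ be a finite geometric tree with at least one branch vertex. We suppress vertices of degree two and call vertices of degree one *tips*. Write $E$ for the set of edges, $V$ for the set of branch vertices, and $d_v\ge3$ for the degree of $v\in V$. For a finite barcode $D$ with $n$ bars, $\mathrm{PH}^{-1}(D)$ is the space of continuous $f:X\to\mathbb R$ with sublevel-set barcode $D$, under the supremum norm. The barcode is *generic* if its endpoints are distinct.

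A *merge tree* $T$ is a finite rooted tree whose internal nodes have at least two children, with heights $h$ strictly increasing towards the root. Let $N$ be its set of $n$ leaves. We identify each node with the set of leaves below it, so any two nodes are nested or disjoint. Let $\Gamma\le\mathrm{Sym}(N)$ be the group of height-preserving automorphisms, and let $T_t$ be the set of maximal nodes of height at most $t$.

A *marking* of $f$ is an isomorphism between the persistent sets $t\mapsto T_t$ and $t\mapsto\pi_0\{f\le t\}$. Let $\mathrm{Fib}(T)$ be the space of functions admitting a marking. Any two markings differ by an element of $\Gamma$.

For $x\in X^N$, let $H_w=H_w(x)$ be the convex hull of the *particles* $x_i$, $i\in w$. Following [1], put
$$\mathrm{Conf}(T)=\{x\in X^N: H_w\cap H_{w'}=\emptyset\text{ whenever }w\cap w'=\emptyset\}.$$

### Previous results

For generic $D$, Beers and Leygonie [1] proved that the components of $\mathrm{PH}^{-1}(D)$ are the spaces $\mathrm{Fib}(T)$, and that $\mathrm{Fib}(T)\simeq\mathrm{Conf}(T)$. The relevant trees $T$ were counted by Curry [2]. By [1], the fiber is contractible for $n=1$ and is a wedge of $-1+\sum_{v\in V}(d_v-1)(d_v-2)$ circles for $n=2$. Mischaikow and Weibel [3] had treated two bars on a triangulated star, and the last remark of [1] suggests a general relation between discrete and continuous fibers. I know of no earlier computation of the homology for generic barcodes with arbitrarily many bars on a branched tree.

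Leygonie and Henselman-Petrusek [4] conjectured that fibers for filters on graphs have no homology above degree one. This was recently disproved in [5], using graphs with cycles.

Ordinary configuration spaces of trees are aspherical [6, 7, 8] and have torsion-free homology [9, 10].

### New results

**Theorem A.** Let $D$ be any finite barcode.

1. The path components of $\mathrm{PH}^{-1}(D)$ are open. They are the spaces $\mathrm{Fib}(T)$, one for each isomorphism class of merge trees with barcode $D$.
2. $\mathrm{Fib}(T)$ is homotopy equivalent to a finite nonpositively curved cube complex $K(T)/\Gamma$. It is therefore aspherical. Its fundamental group embeds in the $n$-strand braid group of $X$.
3. $H_*(\mathrm{PH}^{-1}(D);\mathbb Z)$ is free abelian.

Merge trees with one internal node give the ordered and unordered configuration spaces of $X$ as special cases.

A *cherry* is a node with exactly two leaves. A *comb* is a binary tree with at most one cherry. Put
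$$\delta(X,T)=\max_{x\in\mathrm{Conf}(T)}\#\{\text{cherries }w: H_w(x)\cap V\neq\emptyset\}.$$

**Theorem B.** Let $T$ be binary with $\Gamma=1$. This holds whenever $D$ is generic.

1. Read $T$ as a bracketed product of $n$ copies of a symbol $I$. Expand it by the rules (R1)–(R3) of Section 5 and evaluate by (R4). The result is the Poincaré polynomial of $\mathrm{Fib}(T)$. These rules define a commutative nonassociative $\mathbb Z[q]$-algebra of finite rank that depends only on $X$.
2. The top degree of nonzero homology of $\mathrm{Fib}(T)$ is $\delta(X,T)$. This is also the least dimension of a CW complex homotopy equivalent to $\mathrm{Fib}(T)$.
3. $\mathrm{Fib}(T)$ is homotopy equivalent to a wedge of circles if and only if $T$ is a comb or $X$ is a star. For a comb, the number of circles is
$$1-2^{n-1}+\sum_{v\in V}(d_v-1)\big(d_v^{\,n-1}-2^{n-1}\big).$$
For a star of degree $d$, with the root of $T$ at depth zero, it is
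$$1+2^{n-2}\Big((d-2)\sum_{i\in N}(d/2)^{\operatorname{depth}(i)}-d\Big).$$

A *filter* on a triangulation $Y$ of $X$ assigns real values to vertices and segments, with each segment at least as high as its ends. It is *lower-star* if each segment takes the larger value of its ends. Linear interpolation on the barycentric subdivision turns a filter into a continuous function with the same merge tree.

**Theorem C.** Let $D$ be any barcode with $n$ bars, and suppose $Y$ divides each edge of $X$ into at least $2n$ segments. Then the space of filters on $Y$ with barcode $D$ includes into $\mathrm{PH}^{-1}(D)$ by a homotopy equivalence. The same holds for lower-star filters.

Consequently the conjecture of [4] fails in arbitrarily high degrees already for generic barcodes on trees of maximum degree three.

## 2. From functions to configurations

Suppose $f$ has finite barcode $D$. For $t<s<s'$ close to $t$, the maps $\pi_0\{f\le s\}\to\pi_0\{f\le s'\}$ are bijections. A decreasing intersection of nonempty compact subtrees is a nonempty subtree, so $\pi_0\{f\le t\}\to\pi_0\{f\le s\}$ is also a bijection.

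Thus, if $c_1<c_2<\dots<c_*$ are the finite endpoints of $D$, the persistent set of $f$ is constant on each $[c_j,c_{j+1})$. It is empty below $c_1$ and is a point from $c_*$ on. So $f$ has a merge tree with root height $c_*$. Fix $\varepsilon>0$ with $3\varepsilon<c_{j+1}-c_j$ for all $j$.

**Lemma 1.** If $f,f'\in\mathrm{PH}^{-1}(D)$ and $\|f-f'\|<\varepsilon$, then the inclusions
$$\{f\le c_j\}\subset\{f'\le c_j+\varepsilon\}\subset\{f\le c_j+2\varepsilon\}\subset\{f'\le c_j+3\varepsilon\}$$
are bijective on $\pi_0$. They transport markings of $f$ to markings of $f'$. Hence each $\mathrm{Fib}(T)$ is open and closed in $\mathrm{PH}^{-1}(D)$.

*Proof.* Both composites of two consecutive maps are bijective, so all three maps are. They commute with increasing $j$. ∎

The next result extends the equivalence of [1] to all merge trees. We give an independent proof, because the set on which a minimum is attained need not vary continuously with $f$.

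**Proposition 2.** $\mathrm{Fib}(T)\simeq\mathrm{Conf}(T)/\Gamma$.

*Proof.* For $x\in\mathrm{Conf}(T)$, let $\mathrm{Fib}_x\subset\mathrm{Fib}(T)$ consist of the $f$ with the following property. For every $t$, the set $\{f\le t\}$ contains the hulls $H_w$, $w\in T_t$, and each of its components contains exactly one of them.

*The map $\Psi$.* Let $\rho(x)$ be the minimum of $1$ and one third of the least distance between hulls of disjoint nodes. For $0<r\le\rho(x)$, define
$$g_{x,r}(p)=\min_w\Big(h(w)+\frac{c_*-c_1+1}{r}\operatorname{dist}(p,H_w)\Big).$$
Then $\{g_{x,r}\le t\}$ is a union of connected closed sets $G_w(t)\supset H_w$, for $w\in T_t$. If $t<c_*$, then $G_w(t)$ lies within distance $r$ of $H_w$. Hence $g_{x,r}\in\mathrm{Fib}_x$. Put $\Psi[x]=g_{x,\rho(x)}$.

*The map $\Phi$.* For a marked $f$ and a leaf $i$, let $U_i(f)$ be the component of $\{f\le h(i)+\varepsilon\}$ labelled $i$. Let $x_i(f)$ minimize
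$$p\longmapsto\int_{U_i(f)}\operatorname{dist}(p,y)^2\,\big(h(i)+\varepsilon-f(y)\big)\,dy .$$
The weight has positive mass, so this function is strictly convex along geodesics. Its unique minimizer lies in the subtree $U_i(f)$.

For $f'$ near $f$, with the transported marking, the weight is $(h(i)+\varepsilon-f')_+$ restricted to a fixed component of $\{f\le h(i)+2\varepsilon\}$. So $x_i(f')$ varies continuously.

Every $y\in\prod_iU_i(f)$ lies in $\mathrm{Conf}(T)$. Indeed, two disjoint nodes lie in distinct children of some node $u$, and their hulls lie in distinct components of $\{f\le t\}$ for $t$ just below $h(u)$. Put $\Phi(f)=[x(f)]$.

*$\Phi\Psi\simeq\mathrm{id}$.* For $f=g_{x,\rho(x)}$, both $x$ and $x(f)$ lie in $\prod_iU_i(f)$. Join them by coordinatewise geodesics. This homotopy is $\Gamma$-equivariant.

*$\Psi\Phi\simeq\mathrm{id}$.* Let $\theta:\mathbb R\to\mathbb R$ be continuous, equal to $c_j$ on $[c_j,c_j+\varepsilon]$, affine between these intervals, and of slope one on the two remaining rays. Composing with $(1-s)\mathrm{id}+s\theta$ preserves $\mathrm{Fib}(T)$. It deforms $f$ to $\bar f=\theta\circ f$, which lies in $\mathrm{Fib}_x$ for $x=x(f)$.

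Using a partition of unity, choose a continuous $r(f)\in(0,\rho(x(f))]$ such that $\bar f$ varies by at most $\varepsilon$ over distances at most $r(f)$. Put $g=g_{x,r(f)}$.

Let $t\in[c_j,c_{j+1})$ and $w\in T_t$. The $w$-components of $\{\bar f\le t\}$ and $\{g\le t\}$ both lie in the $w$-component of $\{\bar f\le\max(t,c_j+\varepsilon)\}$. So components with different labels are disjoint. It follows that
$$\min(\bar f,g+s)\in\mathrm{Fib}_x\quad\text{and}\quad\min(\bar f+s,g)\in\mathrm{Fib}_x\qquad(s\ge0).$$
To see this, note that each component of the sublevel set of the shifted function contains some $H_u$ with $u\subset w\in T_t$. It therefore meets the $w$-component of the other function, and nothing with a different label.

Letting $s$ run over $[0,\|\bar f-g\|]$ in the two families joins $\bar f$ to $g$. Finally, increase $r(f)$ to $\rho(x)$. All these homotopies are independent of the marking. ∎

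## 3. The cube complex

The construction adapts Świątkowski's model [8]; see [10] for its ordered version.

Shrinking the edges at the tips shows that we may discard configurations meeting a tip. The *state* of a configuration records the particle, if any, at each branch vertex, and the ordered list of particles in each open edge. Membership in $\mathrm{Conf}(T)$ depends only on the state. Call the states that occur *admissible*.

Write $\sigma\le\tau$ if $\sigma$ arises from $\tau$ by moving some particles off branch vertices into incident edges. Since $\mathrm{Conf}(T)$ is open, admissibility passes from $\tau$ to $\sigma$.

Subdivide $X^N$ into products of simplices by the diagonals. Each state is an open cell, and the union of the admissible cells is the complement of a subcomplex. This union deformation retracts equivariantly onto the order complex of the admissible states, inside the barycentric subdivision.

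Each interval $[\sigma,\tau]$ is a Boolean lattice, so its order complex is a triangulated cube. These cubes form a cube complex $K(T)\simeq\mathrm{Conf}(T)$. The open cube $[\sigma,\tau]$ lies in the cell of $\sigma$. We call $\tau$ its *top state*. The group $\Gamma$ permutes the cubes freely.

Here is a second description. Let $X'$ be the tree with vertex set $V\sqcup E$ and one *half-edge* $(v,e)$ for each incidence. A cube of $K(T)$ assigns a cell of $X'$ to each particle and orders the particles assigned to each $e\in E$. The only condition is that placing the particles assigned to half-edges $(v,e)$ at $v$ gives an admissible state.

**Proof of Theorem A(2).** The edges of $K(T)$ at a state $\sigma$ are moves of one particle onto or off a branch vertex. We claim that a set of such moves spans a cube exactly when they involve distinct particles and distinct vertices. The only point to check is that the moves onto vertices are jointly admissible.

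Realize $\sigma$ by $x$, and let particle $i$ move along the arc $J_i=[x_i,v_i]$. These arcs are pairwise disjoint. If $i\notin w$, then $H_w$ misses $x_i$. It also misses $v_i$, because the single move is admissible. The interior of $J_i$ contains no particle or branch vertex, so $H_w$ misses $J_i$. After all the moves, the hull of $w$ lies in $H_w\cup\bigcup_{i\in w}J_i$, the union being over the moving particles. These sets are disjoint for disjoint nodes, which proves the claim.

Let $K_n$ be the complex in which all states are allowed. By the claim, the links of $K(T)$ are flag and are full subcomplexes of the links of $K_n$. Flag links give nonpositive curvature [11, II.5.20]. Full links make $K(T)/\Gamma\to K_n/\mathrm{Sym}(N)$ a local isometry [12]. A local isometry of compact nonpositively curved complexes is injective on fundamental groups [11, II.4.14]. Now apply Proposition 2. ∎

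**Proof of Theorem A(1).** By Lemma 1 and Proposition 2, it suffices to show that $\mathrm{Conf}(T)$ is nonempty and path connected. For binary $T$ this is proved in [1, §6.1].

In general, the subspaces $\mathrm{Conf}(T')$, for binary refinements $T'$ of $T$, cover $\mathrm{Conf}(T)$. Indeed, suppose a node has at least three children. Choose a base point in the hull of one child, and take a child whose hull is farthest from it. That hull misses the hull of the union of the other children. We may add this union as a new node and repeat.

Call an order on $N$ *$T$-planar* if every node is an interval. Each $\mathrm{Conf}(T')$ contains all configurations lying on a fixed edge in a $T'$-planar order. Any two $T$-planar orders are related by a sequence of exchanges of adjacent siblings. Two orders related by one exchange are planar for a common binary refinement. So the connected sets $\mathrm{Conf}(T')$ all lie in one path component. ∎

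## 4. Torsion-freeness

We prove Theorem A(3) by adding one branch vertex at a time, as in [10]. Treating edges as algebras and vertices as modules follows [13]. Here the algebra of an edge is the path algebra of a quiver built from $T$.

Root $X$ at a tip. At each point, number the directions so that the upward one is last.

A *junction* is an ordered partition $(J;Z_1,\dots,Z_d)$ of $N$, with empty parts allowed and $|J|\le1$, such that the nodes contained in no $Z_j$ form a chain. At a point $p\in X$, a configuration partitions $N$ into the particle at $p$ and the particles in each direction. We have $p\in H_w$ exactly when $w$ lies in no single direction. So a state is admissible exactly when all these partitions are junctions.

Call $Z$ a *cut* if $(\emptyset;Z,N\setminus Z)$ is a junction. Each part $Z_j$ of a junction is a cut. Let $Q$ be the quiver whose vertices are the $\Gamma$-orbits of cuts, with an arrow $[Z]\to[Z\cup\{i\}]$ for each orbit of junctions $(\{i\};Z,Z')$. It is finite and acyclic.

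**Lemma 3.** The $\Gamma$-orbits of admissible states correspond bijectively to the following data:

- an orbit of junctions with $d=d_v$ at each $v\in V$;
- a directed path in $Q$ along each edge, read upwards.

The paths start at $[\emptyset]$ at non-root tips and end at $[N]$ at the root. At a junction, the lower paths end at $[Z_1],\dots,[Z_{d-1}]$ and the upper path starts at $[N\setminus Z_d]$.

*Proof.* Before taking orbits, this restates the description above. Given orbit data, choose representatives of the junctions and arrows from the root downwards, each matching the cut $Z$ already chosen above it. This gives a lift.

Two choices at one step differ by some $\gamma\in\Gamma$ with $\gamma Z=Z$. The nodes meeting both $Z$ and its complement form a chain, so $\gamma$ fixes each of them. It permutes their remaining children, each of which lies in $Z$ or in its complement. Hence the permutation equal to $\gamma$ on $Z$ and to the identity elsewhere also belongs to $\Gamma$. It carries one choice to the other and fixes all earlier choices. So the lift is unique up to $\Gamma$. ∎

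A *local $0$-cell* at $v$ is an orbit of junctions. A *local $1$-cell* is such an orbit with $J\ne\emptyset$, together with a direction $j$. By Lemma 3, the cubes of $K(T)/\Gamma$ are the matching choices of local cells and paths. One end of a local $1$-cell keeps the junction. The other end merges $J$ into $Z_j$ and extends the $j$-th path by the corresponding arrow.

A *module* will mean a representation of $Q$ in finitely generated abelian groups. A *permutation module* is the linearization of a representation in finite sets. An example is the projective module $R_z$ spanned by the paths starting at $z$. We use two standard facts.

(a) Every projective module is a sum of modules $R_z$. This follows from Nakayama's lemma, since the arrow ideal is nilpotent.

(b) A $\mathbb Z$-free module $M$ has projective dimension at most one, by the standard resolution
$$0\to\bigoplus_{z\to z'}R_{z'}\otimes M(z)\to\bigoplus_zR_z\otimes M(z)\to M\to0 .$$

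For an edge $e$, let $M_e(z)$ be the chain complex spanned by the choices on and below $e$ whose path along $e$ ends at $z$. Prolonging this path makes $M_e$ a complex of modules.

*Claim.* $M_e$ admits a quasi-isomorphism to a finite direct sum of shifted permutation modules.

If the lower end of $e$ is a tip, then $M_e=R_{[\emptyset]}$. Otherwise let $e_1,\dots,e_{d-1}$ be the edges below its lower end $v$. Then $M_e=\mathcal V(M_{e_1},\dots,M_{e_{d-1}})$, where
$$\mathcal V(M_1,\dots,M_{d-1})=\bigoplus_c M_1(z_1)\otimes\dots\otimes M_{d-1}(z_{d-1})\otimes R_{z_d}\,[\dim c].$$
Here $c$ runs over the local cells at $v$, the $z_j$ are the path ends prescribed by $c$, and the differential includes the local boundary described above.

The functor $\mathcal V$ is additive in each variable. It preserves quasi-isomorphisms of bounded $\mathbb Z$-free complexes, as one sees by filtering by $\dim c$. By induction, we may therefore assume that its arguments are permutation modules.

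It is then a two-term complex $\partial:C_1\to C_0$ of projectives. At each vertex of $Q$ it is the chain complex of a finite graph, and arrows act by graph maps. Thus $H_0=\mathbb Z[\pi_0]$ is a permutation module. By (b), $\operatorname{im}\partial$ is projective, so $C_1\cong H_1\oplus\operatorname{im}\partial$. By (a), $H_1$ is a permutation module. Projection to $H_0\oplus H_1[1]$ proves the claim.

For the root edge $e$, the complex $M_e([N])$ is the cellular chain complex of $K(T)/\Gamma$. Its homology is therefore free. ∎

## 5. All Betti numbers

In Sections 5 and 6, $T$ is binary and $\Gamma=1$, so $\mathrm{Fib}(T)\simeq K(T)$.

### 5.1 Supports

The *support* of a compact subtree avoiding the tips is its set of branch vertices, if that set is nonempty. Otherwise it is the edge containing the subtree. So a support $A$ is either an edge or a nonempty connected set of branch vertices. Write $V(A)$ for its vertex set, with $V(e)=\emptyset$.

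Order vertex sets by inclusion, and put $e\le A$ when $A=e$ or $V(A)$ contains an end of $e$. Joins $A\vee A'$ exist and correspond to convex hulls. We write $v$ for $\{v\}$.

Two supports are *compatible* if they are the supports of disjoint subtrees. Equivalently, their vertex sets are disjoint and neither is an edge with both ends in the other. The set $O(A,A')$ of *relative positions* is

- empty, if $A$ and $A'$ are incompatible;
- the set of the two orders along $e$, if $A=A'=e$;
- a single point, otherwise.

Decreasing the supports preserves compatibility and gives transitive restriction maps between these sets. The only case needing a definition is $O(A,A')\to O(e,e)$ when one of $A,A'$ is a vertex set. That set contains exactly one end of $e$, and we place its subtree nearer that end.

### 5.2 The rules

A *block* $B(A,F)$ consists of a support $A$ and a finite bipartite forest $F$. The vertices on one side of $F$ are unlabelled *tokens*. Those on the other side are *targets*: distinct elements of $V$, each an end of some edge $e\le A$. Isolated vertices are ignored. Three kinds of block have names:

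- $P_v=B(v,\emptyset)$.
- $\Lambda_e$ has support $e$ and one token joined to all branch ends of $e$.
- $\Pi_e$ has support $e$ and a separate token joined to each branch end of $e$.

The only blocks with support $e$ that we allow are $\Lambda_e$ and $\Pi_e$. Put $a(A)=2+\sum_{v\in V(A)}(d_v-2)$. Define a commutative $\mathbb Z[q]$-bilinear product by

$$I*I=I+\sum_{e\in E}\Lambda_e+q\sum_{v\in V}(d_v^2-3d_v+1)P_v,\tag{R1}$$

$$B(A,F)*I=a(A)\,B(A,F)+q\sum_{yv\in F,\ v\notin V(A)}(d_v-2)\,B(A\vee v,\,F-y-v),\tag{R2}$$

$$B(A,F)*B(A',F')=\begin{cases}0&A,A'\text{ incompatible},\\ 2\,\Pi_e&A=A'=e,\\ B(A\vee A',\,F_0\cup F'_0)&\text{otherwise.}\end{cases}\tag{R3}$$

The sum in (R2) runs over edges of $F$ with token $y$ and target $v$. In (R3), $F_0$ is obtained from $F$ by deleting each target $v$ for which $A\vee v$ is incompatible with $A'$, and $F_0'$ is defined symmetrically. The union identifies equal targets and keeps tokens distinct.

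To evaluate, send $I$ to $1$ and $B(A,F)$ to $p(F)$. Here $p(F)=1$ if $F$ has no edges. If $\alpha$ is a vertex of degree one with neighbour $\beta$, then
$$p(F)=q\sum_{\gamma\sim\beta,\ \gamma\ne\alpha}p(F-\beta-\gamma).\tag{R4}$$

### 5.3 The rules as statements about chain complexes

A *supported complex* is a finite free chain complex with a homogeneous basis in which each basis element $b$ has a support $s(b)$. The differential, and all maps and homotopies considered, must send $b$ to a combination of elements with support at most $s(b)$. An *equivalence* is a chain homotopy equivalence of this kind.

Such a complex $C$ is a bounded complex of projective representations $A\mapsto C_{\le A}$ of the poset of supports. So a chain map is an equivalence if it is a quasi-isomorphism on every $C_{\le A}$. It is also enough to check this on the subquotients with support exactly $A$.

Define $C*C'$ to have basis $(b,b',o)$ with $o\in O(s(b),s(b'))$, and give this element the support $s(b)\vee s(b')$. The differential is the tensor product differential, with $o$ restricted. This is a symmetric additive bifunctor, so it respects sums, shifts and equivalences.

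Interpret $I$ as the cellular chain complex of $X'$, where $e$ has support $e$, while $v$ and $(v,e)$ have support $v$. Give a cube of $K(T)$ the join of the supports of its particles. This is the support of the hull in its top state. We obtain a supported complex $C(T)$, equal to $I$ when $n=1$.

Let $L$ and $R$ be the subtrees at the root of $T$. An admissible state for $T$ is exactly a pair of admissible states for $L$ and $R$ together with a relative position of their disjoint hulls. The same holds for cubes, compatibly with faces. Hence
$$C(T)=C(L)*C(R).\tag{1}$$

Interpret $B(A,F)$ as the complex with one generator for each matching $\mu$ of $F$, including the empty one. The degree is $|\mu|$, and the differential is the simplicial one. The support $A_\mu$ is the join of $A$ and the targets of $\mu$. Note that $V(A_\mu)$ consists of $V(A)$ and those targets. Interpret $+$ as direct sum and $q$ as the degree shift.

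### 5.4 Proof of Theorem B(1)

By (1), it suffices to show that (R1)–(R3) are equivalences, that (R4) computes homology, and that only finitely many blocks arise.

For a half-edge $(v,e)$, let $W(v,e)$ be the following set of cells of $X'$: the vertex $v$, all half-edges at $v$, and all $e'\ne e$ incident to $v$. It has the perfect acyclic matching
$$v\leftrightarrow(v,e),\qquad e'\leftrightarrow(v,e').\tag{2}$$

**(R1).** Consider the two-particle complex, whose chain complex is $I*I$. The cells with support $e$ are two vertices $a_e,b_e$.

The cells with support at most $v$ form the two-particle complex $G_v$ of the star at $v$. This is a connected graph with $d_v^2+3d_v$ vertices and $2d_v^2$ edges. Its first Betti number is therefore $d_v^2-3d_v+1$.

Every other support that occurs is a path between distinct branch vertices $u$ and $v$. If $e$ and $e'$ are its first and last edges, the cells with this support form two copies of $W(u,e)\times W(v,e')$. By (2), they span an acyclic subquotient.

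Map the right side of (R1) to $I*I$ as follows.

- In $I$, send $e$ to $a_e$, send $v$ to a vertex of $G_v$, and send $(v,e)$ to a path in $G_v$ joining these images.
- In $\Lambda_e$, send the empty matching to $b_e-a_e$. Send the edge with target $v$ to a path in $G_v$ from $a_e$ to $b_e$.
- Send the copies of $qP_v$ to a basis of $H_1(G_v)$.

This is an isomorphism in support exactly $e$. In support exactly $v$ it is a quasi-isomorphism, by the exact sequence of the pair $(G_v,\{a_e,b_e:e\le v\})$. In all other supports both sides are acyclic.

**(R2).** Let $\mathrm{Dir}(A)$ be the set of components of the complement of a subtree with support $A$. It has $a(A)$ elements. We regard it as a partition of the set of tips, which becomes coarser as $A$ decreases.

For a supported complex $C$, let $C^{\mathrm{Dir}}$ have basis $(b,\xi)$ with $\xi\in\mathrm{Dir}(s(b))$, support $s(b)$, and the induced differential. Define a chain map $C*I\to C^{\mathrm{Dir}}$ as follows. If $c$ is a vertex of $X'$, send $(b,c,o)$ to $(b,\xi)$, where $\xi$ is the direction in which $c$ lies. If $c$ is a half-edge, send it to zero.

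Fix $b$ and $A'\ge s(b)$. The pairs $(c,o)$ with $s(c)\le A'$ are the cells of one nonempty tree in each direction. Filtering by the degree of $b$ shows that the map is a quasi-isomorphism in support at most $A'$. So it is an equivalence.

Now take $C=B(A,F)$. At each $v\notin V(A)$, choose a preferred edge $e_v$ among the $d_v-1$ edges pointing away from $A$. Let $\ell(\cdot)$ be the tip reached from an outward direction by following preferred edges. In the free abelian group on the tips, consider

- the elements $\ell(\xi)$, for $\xi\in\mathrm{Dir}(A)$;
- for each $v\notin V(A)$, the $d_v-2$ elements $\ell(e)-\ell(e_v)$, where $e\neq e_v$ points outwards at $v$.

Let $A'\ge A$. In $\mathbb Z[\mathrm{Dir}(A')]$, the elements belonging to vertices $v\notin V(A')$ vanish. The remaining elements form a basis, as one sees by adding one vertex at a time.

Hence $C^{\mathrm{Dir}}$ splits into $a(A)$ copies of $C$ and, for each $v\notin V(A)$, $d_v-2$ copies of the quotient of $C$ spanned by the matchings that cover $v$. This quotient splits according to the edge $yv$ used, with summands $qB(A\vee v,F-y-v)$.

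**(R3).** The incompatible case is immediate.

If $A=A'=e$, the product splits according to the induced order in $O(e,e)$. For each order, each factor can use only the end of $e$ on its own side, and the two ends can be used independently. Each summand is therefore $\Pi_e$.

In the remaining case, a generator is a pair $(\mu,\mu')$ with $A_\mu$ and $A'_{\mu'}$ compatible. This forces $\mu\subset F_0$ and $\mu'\subset F_0'$, with no common target.

Conversely, these conditions make the two vertex sets disjoint. Suppose that $A_\mu=A=e$ has both ends in $A'_{\mu'}$. Since $A'\ne e$ and $X$ is a tree, one end lies in $V(A')$. The other end then either lies in $V(A')$, contradicting compatibility, or is a deleted target. The symmetric case is the same. So the generators are exactly the matchings of $F_0\cup F_0'$, with the correct supports and differential.

It remains to check that $F_0\cup F_0'$ is a forest. A common target lies outside $V(A)\cup V(A')$. If there were two, any branch vertex between them would lie in both $V(A)$ and $V(A')$. They would therefore be the ends of one edge $e$, which forces $A=A'=e$. So the two forests share at most one vertex.

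**(R4).** The matchings in which $\beta$ is unmatched or matched to $\alpha$ span a cone, which is an acyclic subcomplex. The quotient is the direct sum over $\gamma$ of the shifted matching complexes of $F-\beta-\gamma$. So $p(F)$ is the Poincaré polynomial of $B(A,F)$. Recursions of this kind for matching complexes of forests appear in [14].

**Finite rank.** Each token is created on an edge $e$, by (R1) or by the second case of (R3). It stays joined only to ends of $e$, and $e\le A$ remains true. So each edge of $F$ determines a half-edge $(v,e)$.

No half-edge occurs twice. Indeed, if both factors in the third case of (R3) use $(v,e)$, only the factor nearer $v$ in the induced order on $e$ can keep it. Thus $F$ has at most $\sum_vd_v$ edges, and only finitely many blocks arise from $I$. ∎

## 6. Dimension and closed formulas

**Proof of Theorem B(2).** The case $n=1$ is clear, since $K(T)=X'$. Let $n\ge2$ and $\delta=\delta(X,T)$.

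*Lower bound.* Choose a configuration realizing $\delta$, and call the cherries that it counts *active*. All coefficients in the rules are nonnegative, and the expansion of every node contains $I$.

We claim that if $w$ contains $k\ge1$ active cherries, then its expansion contains $q^kB(A,\emptyset)$ for some vertex set $A\subset H_w$. For a cherry this follows from (R1), since $d_v^2-3d_v+1>0$. If exactly one child contains active cherries, use (R2). If both do, use (R3), noting that their hulls are disjoint. At the root this gives $H_\delta\ne0$.

*Upper bound.* We use discrete Morse theory in the following form [15, Ch. 11]. Given an order-preserving map from the face poset of a finite regular CW complex to a poset, acyclic matchings on its fibers combine to an acyclic matching. The complex is then homotopy equivalent to a CW complex with one cell of the same dimension for each unmatched cell.

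Send a cube to the tuple $(s_w)$ of supports of the internal nodes. This map preserves order. By (1), each nonempty fiber is a product with one factor for each internal node $w$.

- If both children are internal, the factor is a discrete set of relative positions.
- If $w$ has one internal child $u$ and one leaf, the factor records the position of the leaf. It is discrete if $s_w=s_u$. Otherwise it is $W(v,e)$, where $v$ is the vertex of $s_w$ farthest from $s_u$ and $e$ points back towards $s_u$.
- If $w$ is a cherry, the factor was described in the proof of (R1). It is discrete if $s_w$ is an edge, and has cells of dimension at most one if $s_w$ is a single vertex. Otherwise it is two copies of a product $W\times W$.

If a set $W$ occurs in some factor, (2) gives a perfect acyclic matching of the fiber. Otherwise leave the fiber unmatched. Its cubes then have dimension at most the number of cherries supported at a single vertex, which is at most $\delta$. ∎

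Let $\kappa$ be the number of cherries, and let $\lambda$ be the largest number of branch vertices on a path in $X$. Distinct cherries have disjoint hulls. We can also arrange all particles along a path, with cherries straddling its branch vertices. Hence
$$\min(\kappa,\lambda)\le\delta(X,T)\le\min(\kappa,|V|).\tag{3}$$

**Proof of Theorem B(3).** By (3), $\delta\le1$ exactly when $\kappa\le1$ or $|V|=1$. Together with B(2), this gives the first assertion.

For a comb, (R1) and (R2) give inductively the expansion
$$I+(2^{n-1}-1)\sum_e\Lambda_e+q\sum_v k_n(d_v)P_v,$$
where $k_1=0$ and
$$k_{n+1}(d)=d\,k_n(d)+d^2-3d+1+(2^{n-1}-1)\,d(d-2).$$
The solution is $k_n(d)=1+(d-1)d^{n-1}-2^{n-1}d$. The block $\Lambda_e$ evaluates to $q$ for the $|V|-1$ inner edges and to $0$ for the others. Summing gives the stated formula.

For a star with centre $v$, there are $m_T=2^{n-1}$ cubes supported on each edge, all of dimension zero. Let $y_T$ be the number of cubes with support $v$, counted with sign $(-1)^{\dim}$. A leaf has $y=1-d$, and (1) gives
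$$y_T=d(m_Ly_R+m_Ry_L)+d(d-1)m_Lm_R .$$
So $u_T=y_T/m_T+d/2$ satisfies $u_T=\frac d2(u_L+u_R)$. Hence
$$u_T=(1-d/2)\sum_i(d/2)^{\operatorname{depth}(i)}.$$
The number of circles is $1-\chi=1-m_T(u_T+d/2)$, as stated. ∎

**Example.** Let $X$ be the H-shaped tree, and let $D$ be generic with four nested bars. Its six merge trees are four combs and two balanced trees. Each comb gives the Poincaré polynomial $1+69q$.

Put $S=\sum_e\Lambda_e$ and $P=\sum_vP_v$. A balanced tree gives $(I+S+qP)*(I+S+qP)$, and the products evaluate as follows.

| $I*I$ | $I*S$ | $I*P$ | $S*S$ | $S*P$ | $P*P$ |
|---|---|---|---|---|---|
| $1+3q$ | $8q$ | $6$ | $12q$ | $4$ | $2$ |

The total is $1+51q+2q^2$. So components of a single generic fiber can have different homotopy dimensions.

## 7. Filters on a triangulation

We prove Theorem C using Smale's theorem [16] in this form: a surjective map of compact polyhedra whose fibers are contractible polyhedra is a homotopy equivalence.

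Fix $T$, which is again arbitrary. Put $k=1$ for filters and $k=2$ for lower-star filters. Measure distance in $Y$ by the number of segments.

For a cell $c=\prod_ic_i$ of $Y^N$, let $H_w(c)$ be the hull of the closed cells $c_i$, $i\in w$. Let $\mathcal A\subset\mathrm{Conf}(T)$ be the subcomplex of cells for which the hulls of disjoint nodes are at distance at least $k$. This is a variant of Abrams's model [7].

**Step 1. The inclusion $\mathcal A\subset\mathrm{Conf}(T)$ is a homotopy equivalence.**

Consider the simplicial map $Y\to X'$ that fixes $V$ and sends all other vertices on an edge $e$ to $e$. Remembering the orders of particles, it induces a cubical map $\psi:\mathcal A\to K(T)$.

In a fiber of $\psi$, the particles assigned to branch vertices or half-edges have fixed positions. Call the other particles *free*. The branch vertices in each hull are those in the top state, which is admissible. Since $k\le2$, the distance conditions reduce to two conditions on each edge separately:

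- the cells of consecutive particles are at distance at least $k$;
- the cell of a free particle $i$ is at distance at least $k$ from each branch end that lies in the hull of a node not containing $i$.

Two fixed particles at opposite ends satisfy the first condition, because then $n\geq 2$ and the edge has at least four segments.

Suppose an edge with $\ell$ segments carries $j\ge1$ free particles. They are confined to an interval $[\alpha,\ell-\beta]$ with integer ends, in a prescribed order, with gaps at least $k$ between their cells. We have $\alpha\le3$. Moreover $\alpha\le1$ unless one of the other $n-j$ particles lies on that side. The same holds for $\beta$. Therefore
$$\alpha+\beta+k(j-1)\le2+2(n-j)+2(j-1)=2n\le\ell,$$
so such positions exist. The space of positions is contractible: slide the first particle to $\alpha$, then the second to $\alpha+k$, and so on.

Thus $\psi$ is a homotopy equivalence. The points $x$ and $\psi(x)$ have the same state, counting a tip as part of its edge. So the straight-line homotopy joins $\psi$ to the inclusion. Since $\Gamma$ acts freely, $\mathcal A/\Gamma\to\mathrm{Conf}(T)/\Gamma$ is also a homotopy equivalence.

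**Step 2. Comparison with filters.**

Truncation at $c_*$ deformation retracts the filters of the chosen kind with merge tree $T$ onto the subspace $\mathcal F$ of those bounded above by $c_*$. Put
$$\mathcal Z=\{(f,x)\in\mathcal F\times\mathrm{Conf}(T):f\in\mathrm{Fib}_x\}.$$

Both $\mathcal F$ and $\mathcal Z$ are compact polyhedra. Indeed, membership depends only on the cell containing $x$ and on the order relations among the filter values and the $c_j$. The sets are bounded, and they are closed by stability of barcodes [17] and Lemma 1.

The fiber of $\mathcal Z\to\mathcal F$ over $f$ has one piece for each marking. This piece is the product, over the leaves $i$, of the components of $\{f\le h(i)\}$ labelled $i$. These components are subtrees of $Y$. Hence $\mathcal Z/\Gamma\to\mathcal F$ has contractible fibers and is a homotopy equivalence.

Distinct components of a sublevel complex are at distance at least $k$, so $(f,x)\mapsto x$ maps $\mathcal Z$ to $\mathcal A$. Let $x\in\mathcal A$ lie in the open cell $c$. Let $g$ be the filter whose sublevel complex is $\bigcup_{w\in T_t}H_w(c)$ for $t<c_*$, and is $Y$ at $c_*$. It is lower-star if $k=2$. It lies in the fiber over $x$, and every $f$ in that fiber satisfies $f\le g$.

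The homotopy $\min(f+s,g)$, for $0\le s\le c_*-c_1$, contracts this fiber. Here the minimum is taken on vertices if $k=2$. The homotopy stays in the fiber because its sublevel complex at $t$ lies between those of $g$ and $f$, and each component contains some $H_w(c)$ with $w\in T_t$. So $\mathcal Z/\Gamma\to\mathcal A/\Gamma$ is a homotopy equivalence.

Finally, the composite
$$\mathcal Z/\Gamma\longrightarrow\mathcal F\hookrightarrow\mathrm{Fib}(T)\xrightarrow{\ \Phi\ }\mathrm{Conf}(T)/\Gamma$$
is homotopic to $(f,x)\mapsto[x]$, because $x$ and $x(f)$ both lie in $\prod_iU_i(f)$. By Step 1 it is a homotopy equivalence. Hence so is $\mathcal F\hookrightarrow\mathrm{Fib}(T)$. Taking the disjoint union over $T$ proves Theorem C. ∎

**Corollary.** For every $r\ge1$ there are a simplicial tree of maximum degree three and a generic barcode with $2r$ bars whose fiber has $H_r\neq0$, both for filters and for lower-star filters.

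*Proof.* Take $X$ with $r$ trivalent vertices on a path. Take a binary $T$ with $2r$ leaves, $r$ cherries and distinct heights. By (3), $\delta(X,T)=r$. Apply Theorems B(2) and C. ∎
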